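\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{{\cal G}}
\newcommand{\M}{{\cal M}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Multipole Control of Free-Boundary Flows\\[1mm] in Arbitrary Porous Media}

\vspace{5mm}

Abstract
\end{center}

\begin{quote}
Boutet de Monvel, Loutsenko and Yermolayeva showed that a multipole source can form any plane polynomial domain in certain integrable media. We solve the underlying control problem for arbitrary smooth media, in every dimension and for domains of any topology. Every prescribed motion of $C^s$ domains, $s>2$ non-integer, is followed with error $O(k^{-s})$ by an exact smooth flow driven by one source of order $k$. The exponent is optimal for each individual domain: a $C^2$ domain is within $O(k^{-s})$ of quadrature domains of order $k$ if and only if its boundary is $C^s$. In analytic media the error is exponentially small exactly for analytic boundaries.
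\end{quote}

\section{Introduction}

This paper concerns an inverse problem for viscous flows with a free boundary. We first describe the model.

A porous medium fills a ball $B\subset\mathbb R^d$, $d\ge2$, centered at the origin.\footnote{The ball is only a container. Coefficients given near the region visited by the liquid can be extended to a ball.} Its permeability $\kappa$ and porosity $\eta$ are positive $C^\infty$ functions on $\bar B$. The liquid occupies a domain $\Omega(t)$. Throughout, a \emph{domain} is a connected open set that contains the origin and has its closure in $B$. With the sign of the pressure $P$ reversed, Darcy's law reads $v=\kappa\nabla P$. Conservation of volume leads to the operator
$$
L=\nabla\cdot a\nabla,\qquad a=\kappa\eta .
$$
A multipole source of order $k$ at the origin is described by an operator $\hat q(t)=\sum_{|\alpha|\le k}q_\alpha(t)\partial^\alpha$. The flow it drives, known as elliptic growth \cite{KMP,Lu}, obeys
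\begin{equation}
LP=\hat q(t)\delta\quad\mbox{in }\Omega(t),\qquad P=0,\quad v_n=\kappa\,\partial_nP\quad\mbox{on }\partial\Omega(t).
\label{flow}
\end{equation}
Here $n$ is the outer normal and $v_n$ is the normal velocity of the boundary.

\vspace{0.4cm}

{\bf Inverse problem}: Given a medium and a desired motion of the boundary, choose the strengths $q_\alpha(t)$ so that the flow follows this motion. Determine the accuracy that a source of order $k$ can achieve.

\vspace{0.4cm}

The control problem was posed for stratified media by Boutet de Monvel, Loutsenko and Yermolayeva \cite{BLY}, and is restated in the review \cite{LY2}. Their main theorem, which continues \cite{L,LY}, concerns the plane media
$$
\kappa\eta=\left(p_{m-1}(x_1)/p_m(x_1)\right)^2,\qquad \eta=p_{m-1}(x_1)S(x_1),
$$
where $p_m$ are the Adler--Moser polynomials and $S$ is a polynomial. In these media every polynomial conformal image of a disc is formed by a source of finite order. To use this theorem for control, one must approximate both the domain and the medium, and no error estimate is given. For $d>2$, the paper \cite{BLY} treats spheres in the medium $\kappa=x_1^{-2}$, $\eta=1$.

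For the homogeneous plane medium there are also the density theorems for quadrature domains of Gustafsson \cite{G1,G2} and Bell \cite{Be}. They allow holes, but they are qualitative and rest on conformal mapping. For simply connected domains in that medium, rates follow from polynomial approximation of the Riemann map. We know of no rates, and no lower bounds, outside the reach of conformal maps.

We leave the medium unchanged and assume no integrability. Theorem \ref{main} shows that any motion of $C^s$ domains is followed by an exact solution of (\ref{flow}) with error $O(k^{-s})$. Theorem \ref{converse} gives the converse. If $\Omega$ is a $C^2$ domain and $E_k(\Omega)$ is its distance from the quadrature domains of order $k$, then
\begin{equation}
E_k(\Omega)=O(k^{-s})\quad\Longleftrightarrow\quad\partial\Omega\in C^s\qquad(s>2,\ s\notin\mathbb Z).
\label{JB}
\end{equation}
This is a free-boundary analogue of the theorems of Jackson and Bernstein on polynomial approximation. The exponent is the same for all media. Integrable media thus offer explicit formulas, but no better exponent.

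\vspace{0.4cm}

{\bf Example:} Take any smooth medium in $\mathbb R^3$ and a smooth solid torus containing the source. Every smooth isotopy of the torus that keeps the source inside is followed with an error that decays faster than any power of $k$. The multipole may be replaced by at most $(k+1)^2$ closely placed simple sources and sinks. Now let a target boundary be of class $C^{5/2}$ and contain a piece congruent to $\{x_3=|x_1|^{5/2},\ |x|<\epsilon\}$. Then $E_k=O(k^{-5/2})$, and no larger exponent is possible.

\vspace{0.4cm}

Section 2 restates the problem in terms of potentials, and Section 3 solves the resulting linear approximation problem. Section 4 constructs the flows and Section 5 proves (\ref{JB}). The weighted inequalities that replace conformal mapping are proved in the Appendix.

\section{Quadrature identities, conservation laws and potentials}

We write $C^r$ for the H\"older spaces, $\|\cdot\|$ for the $L^2$ norm, $\chi_\Omega$ for the indicator function of $\Omega$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The signed distance to $\partial\Omega$, positive inside, is denoted by $\rho$. Positive constants $C,c$ may change from line to line. They never depend on $k$ or on the large parameter $\tau$ used below. We shall use the gauge transformation
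\begin{equation}
L=a^{1/2}(\Delta-V)a^{1/2},\qquad V=a^{-1/2}\Delta a^{1/2}.
\label{gauge}
\end{equation}

Let $\G f$ be the solution of $Lw=f$ in $B$ that vanishes on $\partial B$. Its kernel $G(x,y)$ is symmetric. Its derivatives of order $j$ are $O(|x-y|^{2-d-j})$, with a logarithm if $d=2$, $j=0$. The potential of a set and the space of multipole potentials are
$$
U^\Omega=\G(\eta\chi_\Omega),\qquad \M_k=\Big\{\G(\hat Q\delta):\ \hat Q=\sum_{|\alpha|\le k}Q_\alpha\partial^\alpha,\ Q_\alpha\in\mathbb R\Big\}.
$$

Let $\Omega\ni0$ be an open set with $\bar\Omega\subset B$. We call it a \emph{quadrature domain of order} (at most) $k$, and write $\Omega\in\Q_k$, if for some such $\hat Q$
$$
\int_\Omega\eta\phi\,dx=\hat Q^*[\phi](0)\qquad\mbox{whenever }L\phi=0\mbox{ near }\bar\Omega .
$$
For $k=0$ these are mean value sets; see \cite{AB} for recent work on them. The identity is equivalent to
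\begin{equation}
U^\Omega=W\quad\mbox{on }B\setminus\bar\Omega,\qquad W=\G(\hat Q\delta)\in\M_k.
\label{ext}
\end{equation}
In one direction, take $\phi=G(x,\cdot)$. In the other, pair $\phi$ with $L(U^\Omega-W)$ and use that $U^\Omega-W$ is supported in $\bar\Omega$.

\begin{proposition}\label{pressure}
Let $\Omega(t)$ be a smooth family of smooth domains satisfying (\ref{ext}), with $\hat Q(t)$ smooth in $t$. Then $\Omega(t)$ solves (\ref{flow}) with $\hat q=d\hat Q/dt$.
\end{proposition}

\pf Put $P=\partial_t(W-U^{\Omega(t)})=\G(\hat q\delta-\eta v_n\,d\sigma)$, where $d\sigma$ is the surface measure of $\partial\Omega(t)$. This function is continuous across the boundary and vanishes outside. The jump relation for the single layer gives $a\,\partial_nP=\eta v_n$ on the inner side. \qed

Conversely, let $\Omega(t)$ be a smooth solution of (\ref{flow}) and let $d\hat Q/dt=\hat q$. Green's formula gives $\partial_t(U^{\Omega(t)}-W)=0$ outside $\Omega(t)$. These are Richardson's conservation laws \cite{R}, in the form used in \cite{L,BLY}. During a short time, each component of the exterior contains a fixed ball, so (\ref{ext}) persists by unique continuation. Hence a flow of order $k$ that starts in $\Q_k$ remains there. A flow that grows from the origin, with connected exterior and integrable strengths, also lies in $\Q_k$.

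The error with which such flows reach $\Omega$ is therefore at least
$$
E_k(\Omega)=\inf\big\{\epsilon:\ \Omega\triangle\Omega'\subset\{|\rho|\le\epsilon\}\mbox{ for some }\Omega'\in\Q_k\big\},
$$
where $\triangle$ is the symmetric difference. No regularity is required of $\Omega'$.

We shall need the following theorem of Kinderlehrer and Nirenberg \cite[Theorem $1'$]{KN}.

\medskip\noindent
{\bf (KN)} {\it Let $\partial\Omega$ be $C^1$. Let $u$ be $C^2$ up to $\partial\Omega$ in an inner neighbourhood of it, with $Lu=\varphi$. Suppose that $u=|\nabla u|=0$ and $\varphi\ne0$ on $\partial\Omega$. If $\varphi\in C^{s-1}$ for a non-integer $s>2$, then $\partial\Omega\in C^s$. If $\varphi$ and $a$ are analytic near $\partial\Omega$, then $\partial\Omega$ is analytic.}

\section{Approximation of potentials by multipoles}

We use two lemmas, proved in the Appendix. The first applies at a fixed distance from the boundary.

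\begin{lemma}\label{far}
(a) Let $\omega$ be a domain, and let $K\subset\omega$ and $K'\subset\bar B\setminus\bar\omega$ be compact. For each bounded $f$ supported in $K$ and each $k\ge1$ there is $W\in\M_k$ with $\sup_{K'}|\G f-W|\le Ce^{-ck}\sup|f|$.

(b) Let $K\subset\bar B\setminus\{0\}$ be compact, and let $\omega\subset B\setminus\{0\}$ be open and non-empty. Then $\sup_K|W|\le e^{Ck}\sup_\omega|W|$ for all $W\in\M_k$, $k\ge1$.
\end{lemma}

The second is a Carleman inequality in a collar of the boundary. Its weight is localized at one boundary point, on the scale $1/\tau$. This localization is what gives uniform estimates without a logarithmic loss.

\begin{lemma}\label{carleman}
Let $\partial\Omega\in C^2$. There are constants $A,\rho_0,\tau_0,C$ with the following property. The collar $T=\{|\rho|<\rho_0\}$ has its closure in $B\setminus\{0\}$. For $\tau\ge\tau_0$, $y\in\partial\Omega$ and either sign, put
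$$
\Phi_\pm(\xi)=\pm A^2\tau\xi+A^3\tau\xi^2+A\int_0^{\tau\xi}\arctan z\,dz,\qquad
\Psi(x)=\Phi_\pm(\rho(x))-d\log\langle\tau(x-y)\rangle .
$$
Then $\tau\le\pm\Phi_\pm'\le C\tau$ on $[-\rho_0,\rho_0]$, and
\begin{equation}
\tau^2\|\langle\tau\rho\rangle^{-1}e^\Psi u\|+\tau^{3/2}\|e^\Psi u\|\le C\|e^\Psi\Delta u\|,\qquad u\in C_c^2(T).
\label{carl}
\end{equation}
The same holds with $L$ in place of $\Delta$. The constants are uniform under $C^2$-small perturbations of $\Omega$.
\end{lemma}

We now derive a direct and an inverse estimate. Jackson theorems for constant coefficient elliptic operators are given in \cite{BBL}. Approximation by solutions in shrinking neighbourhoods, for variable coefficients, is studied in \cite{RoS}. Solving an equation by duality from a weighted inequality is H\"ormander's method \cite{H}. Quantitative Runge theorems were derived from unique continuation in \cite{RS}.

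\begin{proposition}\label{direct}
Let $\partial\Omega\in C^2$ and $s>1$. Let $f$ vanish outside $\Omega$, with $|f|\le\rho^{s-1}$ in $\Omega$. For all large $k$ there is $W\in\M_k$ such that
$$
|\G f-W|\le Ck^{-s-1}\quad\mbox{on }\{\rho\le3/k\}.
$$
The constants are independent of $f$ and uniform under $C^2$-small perturbations of $\Omega$.
\end{proposition}

\pf Let $\{y_j\}$ be a maximal $1/\tau$-separated subset of $\partial\Omega$. Split $T$ into measurable sets $T_j$ whose nearest-point projections to $\partial\Omega$ lie within $1/\tau$ of $y_j$. Put $f_j=f\chi_{T_j}$, and let $\Psi_j$ be the weight with $y=y_j$ and the sign $+$. On $T_j$ we have $|x-y_j|\le|\rho|+1/\tau$. Also $\Phi_+(\xi)\ge\tau\xi$ for $\xi\ge0$. Therefore
$$
\|\langle\tau\rho\rangle e^{-\Psi_j}f_j\|^2\le C\tau^{1-d}\int_0^\infty\langle\tau\xi\rangle^{2d+2}e^{-2\tau\xi}\xi^{2s-2}d\xi\le C\tau^{2-2s-d}.
$$
By (\ref{carl}) for $L$, it follows that
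$$
\Big|\int f_ju\Big|\le C\tau^{-s-1-d/2}\|e^{\Psi_j}Lu\|,\qquad u\in C_c^\infty(T).
$$
The Riesz representation theorem gives $w_j$ with $Lw_j=f_j$ in $T$ and $\|e^{-\Psi_j}w_j\|\le C\tau^{-s-1-d/2}$.

The sum $w=\sum w_j$ solves $Lw=f$ in $T$. Each $\Psi_j$ has bounded oscillation on balls of radius $1/\tau$. Moreover $\sum_j\langle\tau(x-y_j)\rangle^{-d}\le C$, because the $y_j$ are separated points of a hypersurface. Hence
$$
\tau^{d/2}\|w\|_{L^2(B(x,1/\tau))}\le C\tau^{-s-1}e^{\Phi_+(\rho(x))},\qquad|\rho(x)|\le\tfrac34\rho_0 .
$$
The quantity $\tau^{-2}\sup_{B(x,1/\tau)}|f|$ obeys the same bound. So interior elliptic estimates give
\begin{equation}
|w|+\tau^{-1}|\nabla w|\le C\tau^{-s-1}e^{\Phi_+(\rho)},\qquad|\rho|\le\tfrac34\rho_0 .
\label{w}
\end{equation}

Take a cutoff $\zeta(\rho)$ equal to $1$ for $|\rho|\le\rho_0/2$ and to $0$ for $|\rho|\ge3\rho_0/4$. Then $f-L(\zeta w)=f_++f_-$, with $f_\pm$ supported in $\{\pm\rho\ge\rho_0/2\}$. By (\ref{w}),
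$$
\G f=\zeta w+\G f_++\G f_-,\qquad |f_+|\le e^{C\tau},\qquad|f_-|\le Ce^{-\tau\rho_0/2}.
$$
Apply Lemma \ref{far}(a) to $f_+$, with
$$
K=\{\rho\ge\rho_0/3\},\qquad\omega=\{\rho>\rho_0/4\},\qquad K'=\{\rho\le\rho_0/5\}.
$$
The same three sets serve for all nearby domains. We obtain $W\in\M_k$ with $|\G f_+-W|\le Ce^{C\tau-ck}$ on $K'$.

Choose $\tau$ to be a small fixed multiple of $k$. Then $\G f_+-W$ and $\G f_-$ are exponentially small on $K'$. Finally, $|\zeta w|\le Ck^{-s-1}$ on $\{\rho\le3/k\}$ by (\ref{w}). \qed

\begin{proposition}\label{growth}
Let $\partial\Omega\in C^2$ and let $k$ be large. Suppose that $W\in\M_k$, and that $|\partial^\alpha W|\le1$ on $\{\rho\le-1/k\}$ for $|\alpha|\le2$. Then for each integer $m\ge0$,
$$
|\partial^\alpha W|\le C_mk^m e^{Ck\max(\rho,0)}\quad\mbox{on }\{|\rho|\le\rho_0/4\},\qquad|\alpha|\le m+2 .
$$
\end{proposition}

\pf By (\ref{gauge}), the vector $Z=(\partial^\alpha(a^{1/2}W))_{|\alpha|\le2}$ solves a system $\Delta Z={\cal V}Z$ away from the origin, with a smooth matrix ${\cal V}$. By interior estimates it suffices to prove
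\begin{equation}
\|Z\|_{L^2(B(x,1/2k))}\le Ck^{-d/2}e^{Ck\max(\rho(x),0)},\qquad|\rho(x)|\le\rho_0/4 .
\label{Z}
\end{equation}
For $\rho(x)\le-3/(2k)$ this follows from the hypothesis.

For the other $x$, let $y$ be the nearest boundary point and take the weight with the sign $-$. Let $\zeta(\rho)$ rise from $0$ to $1$ on $[-3/k,-2/k]$, fall back to $0$ on $[\rho_0/2,3\rho_0/4]$, and equal $1$ in between. Apply (\ref{carl}) to the components of $\zeta Z$. The term $\zeta{\cal V}Z$ is absorbed by the second term on the left, so
$$
\tau^2\|\langle\tau\rho\rangle^{-1}e^\Psi\zeta Z\|\le C\|e^\Psi[\Delta,\zeta]Z\| .
$$

In the inner transition layer, Lemma \ref{far}(b) and interior estimates give $|Z|+|\nabla Z|\le e^{C_0k}$, while $e^\Psi\le e^{-\tau\rho_0/2}$. Fix $\tau=2(C_0+1)k/\rho_0$. This layer then contributes $O(e^{-k})$.

In the outer layer, $|[\Delta,\zeta]Z|\le Ck^2$ and $e^{\Psi(z)}\le C\langle k(z-y)\rangle^{-d}$. It contributes $O(k^{2-d/2})$.

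On $B(x,1/2k)$ we have $\zeta=1$ and $\langle\tau\rho\rangle^{-1}e^\Psi\ge ce^{-Ck\max(\rho(x),0)}$. This proves (\ref{Z}). \qed

\section{Free-boundary flows in arbitrary media}

Let $D$ be a smooth reference domain, with boundary $\Gamma$ and outer normal $\nu$. For a function $h$ on $\Gamma$, let $\Omega_h$ be the domain bounded by the graph $\{y+h(y)\nu(y)\}$. We always keep $\sup|h|$ below a small fixed fraction of the width of a tubular neighbourhood of $\Gamma$. Then $\Omega_h=\Theta_h(D)$, where
$$
\Theta_h(y+\xi\nu)=y+(\xi+\vartheta(\xi)h(y))\nu
$$
and $\vartheta$ is a fixed cutoff equal to $1$ near $0$. Extended by the identity, $\Theta_h$ is a diffeomorphism of $\bar B$. Every $C^2$ domain is of the form $\Omega_h$ for a suitable $D$.

A \emph{$C^s$ motion} is a family of domains $\Omega(t)$, $0\le t\le1$, which near each time has the form $\Omega_{g(t)}$. Here $g(t)$ is required to be bounded in $C^s(\Gamma)$ and continuous in $t$ in the uniform norm. It is then continuous in $C^{s'}$ for all $s'<s$. We fix finitely many such representations covering $[0,1]$.

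\begin{theorem}\label{main}
Let $s,r$ be non-integers with $1<r<s-1$, and let $\Omega(t)=\Omega_{g(t)}$ be a $C^s$ motion. For every large $k$ there is a solution $\Omega_k(t)=\Omega_{h_k(t)}\in\Q_k$ of (\ref{flow}), of class $C^\infty$ in space and time and driven by a source of order $k$, such that
$$
\sup_\Gamma|h_k(t)-g(t)|\le Ck^{-s},\qquad\|h_k(t)-g(t)\|_{C^r}\le Ck^{r-s},\qquad0\le t\le1 .
$$
If $\Omega(0)$ is a quadrature domain, one can take $\Omega_k(0)=\Omega(0)$.
\end{theorem}

The proof replaces the exterior potential of $\Omega(t)$ by a multipole potential and recovers a domain from the latter. Local recovery of a body from its potential is a classical subject, see \cite{I}. We impose a first order boundary condition, so that the implicit function theorem applies without loss of derivatives.

Let $X$ be a smooth vector field, compactly supported in $B$ and equal to $\partial/\partial\xi$ in the tubular neighbourhood. Put
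$$
\Lambda=1-X\cdot\nabla,\qquad F(h,W)=\big[\Lambda(U^{\Omega_h}-W)\big]\circ\Theta_h\big|_\Gamma .
$$

\begin{lemma}\label{shape}
Let $1<r<r'$ be non-integers, $h\in C^r(\Gamma)$ and $W\in C^{r'+2}(\bar B)$.

(a) $U^{\Omega_h}$ belongs to $C^1(\bar B)$ and is $C^{r+1}$ up to $\partial\Omega_h$ from each side, with norms bounded in terms of $\|h\|_{C^r}$. The map $F:C^r\times C^{r'+2}\to C^r$ is $C^1$. It is $C^\infty$ if $W$ ranges over a smooth family of $C^\infty$ functions.

(b) Suppose that $LW=0$ outside $\Omega_h$ and $W=0$ on $\partial B$. Then $F(h,W)=0$ if and only if $U^{\Omega_h}=W$ outside $\Omega_h$.

(c) If $g\in C^{r+1}$ and $W=U^{\Omega_g}$ outside $\Omega_g$, then $\partial_hF(g,W)$ is an automorphism of $C^r(\Gamma)$.
\end{lemma}

\pf (a) Call a function piecewise $C^r$ if it is $C^r$ on $\bar D$ and on $\bar B\setminus D$. We use the Schauder estimate for transmission problems \cite{LU,XB}. It says that if ${\sf A}$ is uniformly elliptic and ${\sf A},{\bf f},f_0$ are piecewise $C^{r-1}$, then the solution $w\in H^1_0(B)$ of
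$$
\nabla\cdot{\sf A}\nabla w=\nabla\cdot{\bf f}+f_0
$$
is piecewise $C^r$, with the corresponding bound. By a Neumann series, $w$ depends smoothly on $({\sf A},{\bf f},f_0)$.

The potential $U=U^{\Omega_h}$ lies in $W^{2,p}$ for all $p<\infty$, hence in $C^1$. Pulling its equation back by $\Theta_h$ gives an equation of the above type, with data smooth in $h$. So $U\circ\Theta_h$ is piecewise $C^r$ and $(\nabla U)\circ\Theta_h$ is piecewise $C^{r-1}$, both smoothly in $h$.

Let $Y$ be a smooth vector field with compact support in $B$. Then $w=Y\cdot\nabla U\in H_0^1$ satisfies
$$
Lw=Y\cdot\nabla(\eta\chi_{\Omega_h})+[L,Y\cdot\nabla]U .
$$
The commutator has order two. So the right side equals $\nabla\cdot{\bf f}+f_0$, where ${\bf f},f_0$ are combinations of $\chi_{\Omega_h}$ and $\nabla U$ with smooth coefficients. A second use of the estimate shows that $w\circ\Theta_h$ is piecewise $C^r$, smoothly in $h$. This proves the claims about $U$ and about $F(h,0)$.

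The remaining term is $(\Lambda W)\circ\Theta_h$. Composition is a $C^1$ map $C^{r'+1}\times C^r\to C^r$, and it is smooth when the outer function is smooth \cite{LO}.

(b) Let $v=U^{\Omega_h}-W$ and $F(h,W)=0$. A positive maximum of $v$ over $\bar B\setminus\Omega_h$ would be attained on $\partial\Omega_h$. There $X$ points into the exterior, so $X\cdot\nabla v\le0$ and $\Lambda v>0$, a contradiction. The same applies to $-v$. The converse is clear.

(c) Differentiate $[\Lambda(U^{\Omega_h}-W)]\circ\Theta_h$ at $h=g$ at exterior points, and pass to $\Gamma$ by continuity. The bracket vanishes identically there, so the variation of $\Theta_h$ contributes nothing. Thus $\partial_hF(g,W)\dot h$ is the exterior boundary value of $\Lambda S$, where
$$
S=\G\big(\eta\,(X\cdot n)\,\dot h\,d\sigma\big).
$$
We identify $\Gamma$ with $\partial\Omega_g$. The factor $\eta\,(X\cdot n)$ is positive and of class $C^r$.

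If $\Lambda S=0$ on the boundary, then $S=0$ outside as in (b). Then $S=0$ inside by the maximum principle, and $\dot h=0$.

Given $\varphi\in C^r$, solve $LS=0$ outside, with $\Lambda S=\varphi$ on $\partial\Omega_g$ and $S=0$ on $\partial B$. Then solve the interior Dirichlet problem with the same values of $S$. Both solutions exist in $C^{r+1}$ by Schauder theory \cite[Chapter 6]{GT}, since the oblique condition has the sign used in (b). The jump of $a\,\partial_nS$ is $C^r$ and determines the required $\dot h$. \qed

\noindent{\bf Proof of Theorem \ref{main}.} Let $\rho_t$ be the signed distance to $\partial\Omega(t)$. Fix a non-integer $r'\in(r,s-1)$.

\medskip
{\it Step 1: the strengths.} Let ${\cal X}_t$ be the set of functions $\tilde W$ on $\bar B$ that equal $U^{\Omega(t)}$ outside $\Omega(t)$ and satisfy $\|\tilde W\|_{C^{s+1}}\le C_0$. For large $C_0$ all these sets are non-empty, by Lemma \ref{shape}(a) and Whitney's extension theorem. By the Arzel\`a--Ascoli theorem,
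$$
{\cal X}=\{(t,\tilde W):\tilde W\in{\cal X}_t\}
$$
is compact in $[0,1]\times C^{r'+2}(\bar B)$.

For $\tilde W\in{\cal X}_t$ we have $\tilde W=\G f$, where $f=L\tilde W\in C^{s-1}$ vanishes outside $\Omega(t)$. Taylor's formula gives $|f|\le C\rho_t^{s-1}$ inside, as for Dyn'kin's pseudoanalytic extensions \cite{D}. Similarly, two elements of ${\cal X}_t$ differ by at most $C\rho_t^{s+1}$ inside.

Call $W\in\M_k$ \emph{admissible at time $t$} if
\begin{equation}
|W-\tilde W|<C_1k^{-s-1}\quad\mbox{on }\{\rho_t\le3/k\},\quad\mbox{for all }\tilde W\in{\cal X}_t .
\label{adm}
\end{equation}
By Proposition \ref{direct}, admissible potentials exist at every time, with $C_1$ independent of $t$ and of large $k$. Condition (\ref{adm}) is convex in $W$. It is open in $t$, because ${\cal X}$ is compact. A partition of unity in time, as in Lagrangian control of the Euler equation \cite{GH}, therefore gives a smooth path $W(t)=\G(\hat Q(t)\delta)$ that is admissible at every $t$.

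If $\Omega(0)$ is a quadrature domain, its own multipole potential is admissible at $t=0$ by Taylor's formula, after enlarging $C_1$. We then take this potential as $W(0)$.

\medskip
{\it Step 2: the domains.} Fix $t$, $g=g(t)$ and $\tilde W\in{\cal X}_t$. Take a cutoff $\zeta_k$ equal to $1$ for $\rho_t\le1/k$ and to $0$ for $\rho_t\ge2/k$, with $|\nabla^j\zeta_k|\le C_jk^j$. Put
$$
W'=\tilde W+\zeta_k\,(W(t)-\tilde W).
$$
On balls of radius $1/k$ contained in $\{\rho_t\le3/k\}$ we have $L(W(t)-\tilde W)=-f$, and the rescaled $C^{s-1}$ norm of $f$ is $O(k^{1-s})$. Both functions vanish on $\partial B$. So (\ref{adm}) and Schauder estimates give
\begin{equation}
\|W'-\tilde W\|_{C^m(\bar B)}\le Ck^{m-s-1},\qquad0\le m\le s+1 .
\label{Wprime}
\end{equation}
In particular $W'-\tilde W\to0$ in $C^{r'+2}$.

We have $F(g,\tilde W)=0$, and $\partial_hF(g,\tilde W)$ is invertible by Lemma \ref{shape}(c). The implicit function theorem applies uniformly on the compact set ${\cal X}$. It gives $\epsilon_0>0$ such that, for large $k$, the equation $F(h,W')=0$ has exactly one solution with $\|h-g\|_{C^r}<\epsilon_0$. Moreover
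\begin{equation}
\|h-g\|_{C^r}\le C\|F(g,W')\|_{C^r}\le C\|W'-\tilde W\|_{C^{r+1}}\le Ck^{r-s}=o(1/k).
\label{hr}
\end{equation}
Hence $W'=W(t)$ near $\bar B\setminus\Omega_h$. By Lemma \ref{shape}(b), $\Omega_k(t):=\Omega_h$ has exterior potential $W(t)$, so it belongs to $\Q_k$.

Any $\Omega_{h'}$ with exterior potential $W(t)$ and
\begin{equation}
\|h'-g(t)\|_{C^r}<\epsilon_0,\qquad\sup|h'-g(t)|<1/k
\label{uniq}
\end{equation}
satisfies $F(h',W')=0$, and so equals $\Omega_k(t)$. Thus, for large $k$, the domain $\Omega_k(t)$ depends neither on $\tilde W$ nor on the reference surface. Also $\Omega_k(0)=\Omega(0)$ when $\Omega(0)$ is a quadrature domain.

\medskip
{\it Step 3: the uniform error.} Let $\epsilon=\sup|h-g|$, so that $k\epsilon\to0$ by (\ref{hr}). We may assume $\epsilon\ge k^{-s}$. Put $v=U^{\Omega_h}-U^{\Omega_g}$. Its gradient is uniformly Lipschitz, by Lemma \ref{shape}(a).

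Outside $\Omega_h\cup\Omega_g$ we have $v=W'-\tilde W$, so $|v|\le Ck^{-s-1}$ and $|\nabla v|\le Ck^{-s}$ there. Every point of $\Omega_h\triangle\Omega_g$ is within $\epsilon$ of this set. Therefore
\begin{equation}
|v|\le C(k^{-s-1}+\epsilon^2)
\label{v}
\end{equation}
on the support of $Lv$. By the maximum principle, (\ref{v}) holds in all of $B$.

By (\ref{hr}), $\|h-g\|_{C^r}\le Ck^r\epsilon$, and interpolation gives $|\nabla(h-g)|\le Ck\epsilon$. Let $|h-g|$ attain its maximum at $y_0$. Within distance $c/k$ of $y_0$, the function $h-g$ keeps its sign and has modulus at least $\epsilon/2$.

Let $\zeta\ge0$ be a bump function of height one and radius $c'/k$, centered at $\Theta_g(y_0)$, with $c'$ small. Since $\epsilon=o(1/k)$,
$$
c\,\epsilon k^{1-d}\le\Big|\int\eta(\chi_{\Omega_h}-\chi_{\Omega_g})\zeta\Big|=\Big|\int v\,L\zeta\Big|\le Ck^{2-d}(k^{-s-1}+\epsilon^2).
$$
Thus $\epsilon\le Ck^{-s}+C(k\epsilon)\epsilon$, and $\epsilon\le Ck^{-s}$ for large $k$.

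\medskip
{\it Step 4: smoothness.} Fix $k$ and $t_0$. By Lemma \ref{shape}(a), we may apply (KN) to $u=U^{\Omega_k(t_0)}-W(t_0)$, with $\varphi=\eta$. Hence $\partial\Omega_k(t_0)$ is $C^\infty$.

Cut $W(t)$ off near the origin. By Lemma \ref{shape}, for every non-integer $m\ge r$ the equation $F(h,W(t))=0$ has a smooth branch of solutions in $C^m$ through $h_k(t_0)$. For $t$ near $t_0$ this branch satisfies (\ref{uniq}), so it coincides with $h_k(t)$. As $t_0$ and $m$ are arbitrary, $\Omega_k(t)$ is smooth in space and time. Proposition \ref{pressure} completes the proof. \qed

As in \cite{BLY}, domains can also be formed in an initially empty medium.

\begin{corollary}
Let $s>2$ be a non-integer, and let a $C^s$ motion join a ball centered at the origin to $\Omega$. For large $k$ there is a flow of order $k$, smooth for $0<t\le1$, which shrinks to the origin as $t\to0$ and whose final boundary is within $Ck^{-s}$ of $\partial\Omega$.
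\end{corollary}

\pf Consider the media $\kappa(\lambda x),\eta(\lambda x)$ for small $\lambda$, with Green functions $G_\lambda$. Let $D$ be a ball centered at the origin. For $\lambda=0$ its exterior potential is $Q\,G_0(\cdot,0)$, where $Q=\eta(0)|D|$.

The function $G_\lambda(\cdot,0)$ is smooth in $\lambda$ away from the origin, and the proof of Lemma \ref{shape} allows a smooth parameter in the coefficients. So the implicit function theorem gives a smooth family $\Omega_{h(\lambda)}$ with exterior potentials $Q\,G_\lambda(\cdot,0)$.

The dilated domains $\lambda\Omega_{h(\lambda)}$, $\lambda>0$, belong to $\Q_0$ for the original medium, with flux $\lambda^dQ$. By Proposition \ref{pressure} they form a flow. Stop it at a small $\lambda$, join the domain reached to $\Omega$ by a $C^s$ motion, and apply Theorem \ref{main} with exact initial domain. A change of time that is flat at the junction makes the whole flow smooth. \qed

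\noindent{\bf Remark.} In Theorem \ref{main} the multipole can be replaced by at most $N_k$ fixed simple sources and sinks, arbitrarily close to the origin. Here $N_k$ is the dimension of the space of harmonic polynomials of degree at most $k$. It equals $2k+1$ for $d=2$ and $(k+1)^2$ for $d=3$.

To see this, consider solutions of $L\phi=0$ in a small ball around the origin. Choose $\phi_1,\dots,\phi_N$ whose $k$-jets form a basis of all such jets, and whose lowest Taylor terms $H_j$ are linearly independent. The $H_j$ are harmonic, so $N\le N_k$. Choose points $x_i$ with $\det H_j(x_i)\ne0$.

Every solution has the form $\phi=\sum c_j\phi_j+O(|x|^{k+1})$, and $\lambda^{-\deg H_j}\phi_j(\lambda x_i)\to H_j(x_i)$ as $\lambda\to0$. So each $c_j$ is a combination of the values $\phi(\lambda x_i)$, up to an error $O(\lambda)\sup|\phi|$. Taking $\phi=G(x,\cdot)$, we approximate the path $W(t)$ by potentials of sources at the points $\lambda x_i$. For small $\lambda$ the strict inequality (\ref{adm}) persists, and Steps 2--4 apply unchanged.

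\section{Optimality of the rate}

\begin{theorem}\label{converse}
Let $\Omega$ be a domain with $C^2$ boundary.

(i) For non-integer $s>2$, one has $E_k(\Omega)=O(k^{-s})$ if and only if $\partial\Omega\in C^s$.

(ii) Let $\kappa,\eta$ be analytic near $\partial\Omega$. Then $E_k(\Omega)=O(e^{-ck})$ for some $c>0$ if and only if $\partial\Omega$ is analytic.
\end{theorem}

\pf {\it Sufficiency.} In (i), apply Theorem \ref{main} to a constant motion.

In (ii), the Cauchy--Kovalevskaya theorem gives a solution of $Lu=\eta$ near $\partial\Omega$ with zero Cauchy data. Let $\zeta$ be a cutoff equal to $1$ near $\partial\Omega$, and put $\tilde W=U^\Omega-\chi_\Omega\zeta u$. Then $\tilde W=U^\Omega$ outside $\Omega$, and $L\tilde W$ is smooth with compact support in $\Omega$. Lemma \ref{far}(a) gives $W\in\M_k$ with $|W-\tilde W|\le Ce^{-ck}$ on a fixed neighbourhood of $\bar B\setminus\Omega$. Step 2 above, with a fixed cutoff, gives $\Omega_h\in\Q_k$ with $\|h-g\|_{C^r}\le Ce^{-ck}$.

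\medskip
{\it Necessity.} Let $\Omega_k\in\Q_k$ satisfy $\Omega\triangle\Omega_k\subset\{|\rho|\le\epsilon_k\}$, where $\epsilon_k=Ck^{-s}$ in (i) and $\epsilon_k=Ce^{-ck}$ in (ii). Let $W_k\in\M_k$ be the exterior potential of $\Omega_k$. For $\rho(x)\le-2\epsilon_k$ and $|\alpha|\le2$, the bounds on $G$ give
\begin{equation}
|\partial^\alpha(U^\Omega-W_k)(x)|\le C\int_{|\rho(z)|\le\epsilon_k}\frac{dz}{|x-z|^d}\le\frac{C\epsilon_k}{|\rho(x)|}.
\label{layer}
\end{equation}
In particular $W_k\to U^\Omega$ outside $\bar\Omega$.

In case (i), put $Y_j=W_{2^{j+1}}-W_{2^j}\in\M_{2^{j+1}}$ for large $j$. By (\ref{layer}), its derivatives of order at most two are $O(2^{j(1-s)})$ on $\{\rho\le-2^{-j-1}\}$. Proposition \ref{growth} yields
$$
\|Y_j\|_{C^{m+2}(N)}\le C_m2^{j(m+1-s)},\qquad N=\{-\rho_0/4\le\rho\le0\},\quad m=0,1,2,\dots
$$
Write $s=l+\theta$, with $l$ an integer and $0<\theta<1$. Taking $m=l-1$ shows that $\sum Y_j$ converges in $C^{l+1}(N)$. Taking also $m=l$, the increments of its derivatives of order $l+1$ are at most
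$$
C\sum_j\min\big(2^{-j\theta},\,2^{j(1-\theta)}|x-x'|\big)\le C|x-x'|^\theta .
$$
Hence $U^\Omega\in C^{s+1}(N)$.

Extend this function across $\partial\Omega$ to $\tilde W\in C^{s+1}$. On the inner side, $u=U^\Omega-\tilde W$ is $C^2$ up to the boundary by Lemma \ref{shape}(a), and it has zero Cauchy data. The function $Lu=\eta-L\tilde W$ is $C^{s-1}$ and equals $\eta>0$ on $\partial\Omega$. By (KN), $\partial\Omega\in C^s$.

In case (ii), apply (\ref{layer}) and Proposition \ref{growth} to $W_{k+1}-W_k$. Its derivatives of order at most two are bounded by $Ck\,e^{-ck+Ck\max(\rho,0)}$ on $\{|\rho|\le\rho_0/4\}$. So $W_k$ converges in $C^2$ on a two-sided neighbourhood of $\partial\Omega$. The limit $\tilde W$ solves $L\tilde W=0$ and equals $U^\Omega$ outside. Now $u=U^\Omega-\tilde W$ solves $Lu=\eta$ with zero Cauchy data, and $\partial\Omega$ is analytic by (KN). \qed

\section{Conclusion and open questions}

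One multipole source suffices to steer a viscous free boundary in any smooth medium and any dimension. The attainable exponent of accuracy is determined by the smoothness of the target, and it determines that smoothness in turn. Unlike the solutions of \cite{BLY}, our flows are not given in closed form. They also start from a small perturbation of the prescribed initial domain, unless that domain is a quadrature domain.

Three questions remain. First, our proofs do not cover $1<s\le2$ or integer $s$; in the latter case one expects the Zygmund classes to appear. Second, Theorem \ref{converse}(ii) does not identify the best constant $c$, which may depend on the medium. Third, we have optimized the order of the source and not the size of its strengths. It would be useful to know the least strengths needed for a given accuracy.

\vspace{8mm}

\noindent{\bf\large Appendix. Weighted inequalities}

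\vspace{5mm}

\noindent{\bf Proof of Lemma \ref{far}.} We use propagation of smallness \cite[Section 5]{ARRV}. Let $\omega$ be open and connected, $\omega'\subset\omega$ open and non-empty, and $K\subset\omega$ compact. Then there are $C$ and $\theta\in(0,1)$ such that all solutions of $L\phi=0$ in $\omega$ satisfy
\begin{equation}
\sup_K|\phi|\le C\|\phi\|_{L^2(\omega')}^\theta\|\phi\|_{L^2(\omega)}^{1-\theta}.
\label{small}
\end{equation}

We also recall the classical radial Carleman inequality. Let $\xi=\log|x|$. On spherical harmonics of degree $l$, the operator $|x|^2\Delta$ acts as $(\partial_\xi-l)(\partial_\xi+l+d-2)$. Suppose that $\sigma-d/2\in\mathbb Z+1/2$. After conjugation by $e^{(\sigma-d/2)\xi}$, each factor has a Fourier symbol of modulus at least $1/2$. Hence $\||x|^{-\sigma}u\|\le4\||x|^{2-\sigma}\Delta u\|$. If $8R^2\sup|V|\le1$, it follows that
\begin{equation}
\||x|^{-\sigma}u\|\le8\||x|^{2-\sigma}(\Delta-V)u\|,\qquad u\in C_c^\infty(B_R\setminus\{0\}),
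\label{radial}
\end{equation}
where $B_R=\{|x|<R\}$. Fix a small such $R$, and a cutoff $\zeta$ equal to $1$ on $B_{R/2}$ and supported in $B_{3R/4}$.

\medskip
(a) Let ${\cal H}$ be the Hilbert space of solutions in $L^2(\omega)$. Let ${\cal H}_k$ be the closed subspace of those with zero $k$-jet at the origin. For $\phi\in{\cal H}_k$, apply (\ref{radial}) to $\zeta a^{1/2}\phi$ with $k-1\le\sigma\le k$. This is justified by cutting off near the origin, since $\phi=O(|x|^{k+1})$. With the interior gradient estimate we get
$$
\|\phi\|_{L^2(B_{R/4})}\le C2^{-k}\|\phi\|_{L^2(B_R)} .
$$
By (\ref{small}), $\sup_K|\phi|\le Ce^{-ck}\|\phi\|_{L^2(\omega)}$.

Let $\Pi$ be the orthogonal projection of ${\cal H}$ onto ${\cal H}_k$. The functional $\phi\mapsto\int f(\phi-\Pi\phi)$ vanishes on ${\cal H}_k$. So it equals $\hat Q^*[\phi](0)$ for some $\hat Q$ of order at most $k$, and
$$
\Big|\int f\phi-\hat Q^*[\phi](0)\Big|=\Big|\int f\,\Pi\phi\Big|\le Ce^{-ck}\sup|f|\,\|\phi\|_{L^2(\omega)},\qquad\phi\in{\cal H}.
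$$
Taking $\phi=G(x,\cdot)$ with $x\in K'$ proves (a).

\medskip
(b) Put $M(b)=\sup_{|x|=b}|W|$. By the maximum principle, $|W|\le M(b)$ for $|x|\ge b$. Fix $b<R/3$ so small that $K$ and a ball in $\omega$ lie outside $\bar B_b$.

Near the origin $\nabla^jW=O(|x|^{-k-d-j})$. So (\ref{radial}) applies to $\zeta a^{1/2}W$ with $k+d\le-\sigma\le k+d+1$. With interior estimates it gives $M(b)\le e^{Ck}M(R/3)$. On the other hand, (\ref{small}) in $B\setminus\bar B_b$ gives
$$
M(R/3)\le C\big(\sup_\omega|W|\big)^\theta M(b)^{1-\theta}.
$$
The two inequalities imply $M(b)\le e^{Ck}\sup_\omega|W|$. \qed

\noindent{\bf Proof of Lemma \ref{carleman}.} Take $A$ large and $\tau\ge A^2$. Take $\rho_0\le A^{-2}$ so small that $\bar T$ lies in a fixed tubular neighbourhood of $\partial\Omega$ in $B\setminus\{0\}$. There $\rho\in C^2$ and $|\nabla\rho|=1$. The $O$-constants below depend only on $d$ and on a bound for the Hessian of $\rho$. We have
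$$
\Phi_\pm'=\pm A^2\tau\,(1+O(1/A)),\qquad \mu:=\Phi_\pm''(\rho)=2A^3\tau+A\tau^2\langle\tau\rho\rangle^{-2}.
$$
The first formula gives the bounds on $\Phi_\pm'$.

The logarithmic term of $\Psi$ has gradient $O(\tau)$ and Hessian $O(\tau^2\langle\tau(x-y)\rangle^{-2})$. This Hessian is $O(\mu/A)$, because $|x-y|\ge|\rho(x)|$. Also $\Phi_\pm'\nabla^2\rho=O(A^2\tau)=O(\mu/A)$. Consequently
\begin{equation}
\nabla\Psi=\pm A^2\tau\big(\nabla\rho+O(1/A)\big),\qquad\Psi''=\mu\big(\nabla\rho\otimes\nabla\rho+O(1/A)\big).
\label{hess}
\end{equation}
From the formula for $\mu$,
\begin{equation}
|\nabla\mu|\le\tau\mu=O(A^{-2})\,\mu|\nabla\Psi|,\qquad\mu\le3A\tau^2=O(A^{-3})|\nabla\Psi|^2 .
\label{mu}
\end{equation}

Put $v=e^\Psi u$. Then $e^\Psi\Delta u=S_1v+S_2v+(2\mu-\Delta\Psi)v$, where
$$
S_1v=\Delta v+|\nabla\Psi|^2v,\qquad S_2v=-2\nabla\Psi\cdot\nabla v-2\mu v .
$$
Integration by parts, which uses only two derivatives of $\Psi$, gives
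\begin{align*}
\int S_1v\,S_2v=\int\Big[\,&2\Psi''(\nabla v,\nabla v)+(2\mu-\Delta\Psi)|\nabla v|^2+2v\,\nabla\mu\cdot\nabla v\\
&+\big(2\Psi''(\nabla\Psi,\nabla\Psi)+(\Delta\Psi-2\mu)|\nabla\Psi|^2\big)v^2\Big].
\end{align*}
By (\ref{hess}),
$$
\Delta\Psi=\mu(1+O(1/A)),\qquad\Psi''(\nabla\Psi,\nabla\Psi)=\mu|\nabla\Psi|^2(1+O(1/A)),\qquad\Psi''\ge-O(\mu/A).
$$
Together with the first bound in (\ref{mu}), this gives
$$
\int S_1v\,S_2v\ge(1-O(1/A))\,I,\qquad I=\int\mu\big(|\nabla v|^2+|\nabla\Psi|^2v^2\big).
$$
The second bound in (\ref{mu}) gives $\|(2\mu-\Delta\Psi)v\|^2=O(A^{-3})I$. Since $\|S_1v+S_2v\|^2\ge2\int S_1v\,S_2v$, we can fix $A$ so large that $I\le\|e^\Psi\Delta u\|^2$.

Finally, $\mu|\nabla\Psi|^2\ge\tau^4\langle\tau\rho\rangle^{-2}+\tau^3$, which proves (\ref{carl}). For large $\tau$, the second term on the left of (\ref{carl}) absorbs $\|e^\Psi Vu\|$. So the inequality holds for $\Delta-V$, and by (\ref{gauge}) for $L$. \qed

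\end{document}
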